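\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite,enumitem}
\allowdisplaybreaks[1]

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hatP}{\hat{P}}
\newcommand{\rcr}{r_{\mathrm{cr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

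\begin{document}
\title{Exact Prefactors for the Error and Strong Converse Exponents in Lossy Compression of Discrete Memoryless Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider fixed-length lossy compression of a discrete memoryless source at blocklength $n$ and a fixed rate. Above the rate-distortion function, the smallest excess-distortion probability decays with Marton's exponent. Below it, the largest probability of meeting the distortion level decays with the strong converse exponent. We find the order of the factors in front of these exponentials. Above the rate-distortion function it is $n^{(s-1)/2}$, where $s$ is the slope of the exponent, for almost every source at all but finitely many rates; a variational formula gives the order for the remaining sources. Below the rate-distortion function we treat every source and every positive rate: the order is again $n^{(s-1)/2}$ down to a critical rate, and $n^{-1/2}$ from there on. In the moderate deviations regime we also find the leading constant. The converse adapts Tan's joint local estimate for distortion balls, controlling the distortion slack together with the whole type of the reconstruction word.
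\end{abstract}

\section{Introduction}
Let $X^n\sim P^n$ be a block from a discrete memoryless source, to be reproduced within distortion $D$ from a codebook of at most $\rme^{nr}$ words, and let $\eps^*(n,r)$ be the smallest probability of failure. The rate-distortion function $R(P)$~\cite{Sha59} separates two regimes. For $r>R(P)$, Marton~\cite{Marton74} showed that $\eps^*(n,r)$ decays with exponent
\begin{align}
E(r):=\min_{p:\,R(p)\ge r}\KL(p\|P) \label{eq:marton}
\end{align}
wherever this function is continuous. Here $\KL$ is the relative entropy. For $r\le R(P)$, the exponent of $1-\eps^*(n,r)$ is~\cite[Problem~9.6]{CK}
\begin{align}
E(r):=\min_p\big\{\KL(p\|P)+\max\{R(p)-r,0\}\big\}; \label{eq:sc}
\end{align}
an earlier bound is due to Omura~\cite{Omura75}.

An exponent determines a probability only up to a subexponential factor, called the {\em prefactor}. In lossless source coding, Csisz\'ar and Longo~\cite{CL71} found the prefactor in 1971. For symmetric channels its order goes back to Elias~\cite{Elias55} and Dobrushin~\cite{Dobrushin62}, and the classification was completed by Altu\u{g} and Wagner~\cite{AW21}. In lossy source coding, the usual arguments by types lose powers of $n$ that grow with the alphabet sizes. To our knowledge, the order of the prefactor has not been determined in either regime.

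\subsection{Main Contribution}
With $s$ the slope of $E$ at $r$, we prove that
\begin{align}
\min\{\eps^*(n,r),\,1-\eps^*(n,r)\}=\Theta\big(n^{(s-1)/2}\rme^{-nE(r)}\big). \label{eq:intro}
\end{align}
Below $R(P)$, this holds for every source down to a critical rate, where the prefactor changes to $n^{-1/2}$. Above $R(P)$, the problem~\eqref{eq:marton} is not convex, and we prove~\eqref{eq:intro} when its minimizers are nondegenerate. We show that this is so for every binary source, and for almost every source on any finite alphabet, at all but finitely many rates. A second theorem dispenses with nondegeneracy and gives the order of $\eps^*(n,r)$ as an optimized tail probability. A third gives the probability up to a factor $1+o(1)$ when $r$ approaches $R(P)$ more slowly than $n^{-1/2}$. Optimal reproduction distributions may be nonunique and may have zeros, and no smoothness of $R$ is assumed.

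The method comes from Tan's recent work on a fixed excess-distortion probability~\cite{Tan26}, which identifies the third-order term of the log codebook size as $\frac12\log n$. His converse changes measure inside a distortion ball and keeps the exponential weights of both the distortion slack and the tilted information. He bounds the two jointly with the strip estimate of Scarlett, Martinez, and Guill\'en i F\`abregas~\cite{SMG15}, and proves nondegeneracy by pairing the occurrences of two frequent symbols whose distortion columns do not differ by a constant.

We follow the same plan with a different second coordinate. We tilt the reconstruction word, keep the weight of the slack, and control it jointly with the entire reconstruction type. Exchanging two symbols within a pair changes the distortion and preserves the type, so the two local estimates multiply. The resulting bound holds on each source type class separately and retains the dependence on the type of the codeword. It matches the covering probability of an i.i.d.\ word up to a constant. On the types that matter, it lets us compare an arbitrary codebook with a mixture of i.i.d.\ ensembles.

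\subsection{Related Work}
Ahlswede~\cite{Ahlswede90} showed that $R(p)$ can have local maxima that are not global, so Marton's exponent can jump. The dispersion of lossy compression is due to Ingber and Kochman~\cite{IK11} and Kostina and Verd\'u~\cite{KV12}, and the logarithmic asymptotics under moderate deviations to Tan~\cite{Tan12}. Fan~\cite{Fan26} recently determined redundancy coefficients under average and almost-sure distortion constraints. For refined sphere-packing and strong converse bounds in channel coding, see~\cite{Nakiboglu20,CN20}.

Several of our tools have earlier sources. Zhang, Yang, and Wei~\cite{ZYW97} estimated the part of a distortion ball lying in one type class under full-support regularity conditions; Proposition~\ref{prop:ball} is an upper bound of that kind without conditions on the reconstruction type. Lemma~\ref{lem:product} is a uniform version of a bound of Yang and Zhang~\cite{YZ99}; see also~\cite{Tan26}. Mixture codebooks were studied by Kontoyiannis and Zhang~\cite{KZ02}. Our weighting of the mixture on the scale $n^{-1/2}$ is modeled on the output distribution of Tomamichel and Tan~\cite{TT13}. Obtaining quadratic growth from a generic linear perturbation is a known device in optimization~\cite{DIL16}.

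\section{Problem Formulation and Main Results}
\subsection{Source Model and Exponents}
The alphabets $\calX$ and $\calY$ are finite, $k:=|\calX|$, and $P$ has full support. As in~\cite{CK}, the distortion $d:\calX\times\calY\to[0,\infty)$ satisfies $\min_y d(x,y)=0$ for each $x$. We fix $D>0$ and write
\begin{align}
R(p):=\min_{W:\,\bbE_{p\times W}[d(X,Y)]\le D}I(p,W),\qquad R_{\max}:=\max_pR(p).
\end{align}
We assume that $R(P)>0$. Logarithms are natural.

A word $y^n$ {\em covers} $x^n$ if $\sum_i d(x_i,y_i)\le nD$. The set of words covering $x^n$ is $\calB(x^n)$, and the set of sequences covered by $y^n$ is $\calB(y^n)$. The quantity $\eps^*(n,r)$ is the smallest probability that $X^n$ is uncovered, over codebooks with at most $\rme^{nr}$ words.

We write $\hatP$ for the type of $X^n$, $\calP_n$ for the set of types on $\calX^n$, and $\calT_p$ for a type class. The unit vector at $a\in\calX$ is $e_a$. Inner products and norms are Euclidean, and topological notions refer to the simplex. Positive constants $c,C$ are independent of $n$ and can differ between occurrences. The relation $f_n\asymp h_n$ means $ch_n\le f_n\le Ch_n$. All estimates are asserted for sufficiently large $n$.

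For $R(P)<r\le R_{\max}$, let $\calD_r$ be the set of minimizers in~\eqref{eq:marton}, and let $E'_-(r)$ be the left derivative of $E$. Each $p\in\calD_r$ has $R(p)=r$, since otherwise a small step toward $P$ would lower the objective.

\begin{definition}[Regular rate]
A rate $r\in(R(P),R_{\max})$ is {\em regular} if $E'_-(r)$ exists and is finite, $\calD_r$ is finite, and, for some $c>0$,
\begin{align}
\KL(p\|P)\ge E(r)+c\,\mathrm{dist}(p,\calD_r)^2\qquad\mbox{whenever }R(p)=r. \label{eq:growth}
\end{align}
\end{definition}

For rates below $R(P)$, define
\begin{align}
\beta:=\min_p\{\KL(p\|P)+R(p)\},\qquad \rcr:=\max\{R(p):\KL(p\|P)+R(p)=\beta\}.
\end{align}
We call $\rcr\in[0,R(P)]$ the {\em critical rate}.

For a distribution $q$ on $\calY$ and $\theta\ge0$, put
\begin{align}
\Lambda_q(x,\theta)&:=-\log\sum_yq(y)\rme^{\theta(D-d(x,y))},\\
F(p,q,\theta)&:=\ip{p}{\Lambda_q(\cdot,\theta)},\qquad g(p,q):=\sup_{\theta\ge0}F(p,q,\theta).
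\end{align}
The function $F$ is convex in $q$ and concave in $\theta$. The Lagrangian form of the rate-distortion problem~\cite{Blahut72,Csiszar74} and the minimax theorem give
\begin{align}
R(p)=\max_{\theta\ge0}\min_qF(p,q,\theta)=\min_qg(p,q). \label{eq:saddle}
\end{align}
For each $p$, fix a maximizer $\lambda_p$ and a minimizer $q_p$ in the two outer optimizations. The {\em tilted information} is $\jmath_p:=\Lambda_{q_p}(\cdot,\lambda_p)$, and the {\em dispersion} is $V:=\mathrm{Var}_P(\jmath_P(X))$.

\subsection{Main Results and Discussion}
\begin{theorem}[Order of the prefactor]\label{thm:main}
The following hold as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $r\in(R(P),R_{\max})$ is regular and $s:=E'_-(r)$, then
\begin{align}
\eps^*(n,r)\asymp n^{(s-1)/2}\rme^{-nE(r)}.
\end{align}
The lower bound needs only that $E'_-(r)$ exists and is finite.
\item If $\rcr<r<R(P)$, then $s:=E'(r)$ exists, lies in $(-1,0)$, and
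\begin{align}
1-\eps^*(n,r)\asymp n^{(s-1)/2}\rme^{-nE(r)}.
\end{align}
\item If $0<r\le\rcr$, then $E(r)=\beta-r$ and
\begin{align}
1-\eps^*(n,r)\asymp n^{-1/2}\rme^{-nE(r)}.
\end{align}
\end{enumerate}
\end{theorem}

\begin{proposition}[Prevalence of regular rates]\label{prop:generic}
Fix $d$ and $D$, and consider rates in $(R(P),R_{\max})$.
\begin{enumerate}[label=(\alph*)]
\item For every source, $E$ has a finite derivative at all but finitely many rates. If $k=2$, every rate with a finite left derivative is regular.
\item For Lebesgue-almost every $P$, all but finitely many rates are regular.
\item If $V>0$, every rate sufficiently close to $R(P)$ is regular, and $E$ is differentiable there.
\end{enumerate}
\end{proposition}

The next result does not use~\eqref{eq:growth}. Put $b_n:=nr-\frac12\log n$. For a probability measure $\mu$ on the distributions on $\calY$, define
\begin{align}
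\ell_\mu(p):=\rme^{b_n}\int\rme^{-ng(p,q)}\,\mu(\rmd q),\qquad
\Pi_n(r):=\inf_\mu\Pr\big(\ell_\mu(\hatP)<1\big).
\end{align}

\begin{theorem}[Arbitrary sources]\label{thm:general}
For every source and every $r\in(R(P),R_{\max})$ at which $E'_-(r)$ exists and is finite, $\eps^*(n,r)\asymp\Pi_n(r)$.
\end{theorem}

\begin{theorem}[Exact moderate deviations]\label{thm:md}
Let $V>0$, $r_n\to R(P)$, and $\sqrt n\,|r_n-R(P)|\to\infty$. Then $s_n:=E'(r_n)\sim(r_n-R(P))/V$, and
\begin{align}
\min\{\eps^*(n,r_n),1-\eps^*(n,r_n)\}=\frac{1+o(1)}{|s_n|\sqrt{2\pi V}}\;n^{(s_n-1)/2}\rme^{-nE(r_n)}.
\end{align}
\end{theorem}

Sections~\ref{sec:ach} and~\ref{sec:conv} contain the two halves of Theorems~\ref{thm:main} and~\ref{thm:general}. Section~\ref{sec:rest} proves Proposition~\ref{prop:generic} and Theorem~\ref{thm:md}. We first comment on the statements.

\begin{enumerate}[leftmargin=*]
\item Informally, the prefactor has two parts. The probability that $R(\hatP)$ crosses a threshold carries the usual factor $n^{-1/2}$. Covering a fixed fraction of $\calT_p$ takes about $\sqrt n\,\rme^{nR(p)}$ words, so the threshold is $r-\frac{\log n}{2n}$. This displacement contributes $n^{s/2}$. In lossless coding the displacement has the opposite sign, and the prefactor has order $n^{-(1+s)/2}$~\cite{CL71}.

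\item When $s>1$, the prefactor diverges. No bound of the form $\eps^*(n,r)\le C\rme^{-nE(r)}$ is then possible, although lossless coding admits one. Take, for example, a Bernoulli$(\rho)$ source with Hamming distortion and $D<\rho<\frac12$. Let $p\in(\rho,\frac12)$ solve $h(p)-h(D)=r$, where $h$ is the binary entropy. Then
\begin{align}
s=\frac{\log((1-\rho)/\rho)}{\log((1-p)/p)}-1,
\end{align}
which takes every positive value as $r$ varies.

\item Two things remain undetermined above $R(P)$. We do not evaluate $\Pi_n(r)$ in closed form at rates that are not regular. At the finitely many rates without a finite left derivative, we obtain only the exponent. Corollary~\ref{cor:jump} shows that it equals~\eqref{eq:marton} even at a jump.
\end{enumerate}

\subsection{Tilted Information and Dominant Types}
Define the tilted channel $W_{q,\theta}(y|x):=q(y)\rme^{\Lambda_q(x,\theta)+\theta(D-d(x,y))}$. Differentiation gives
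\begin{align}
\partial_\theta F=\bbE_{p\times W_{q,\theta}}[d(X,Y)]-D,\qquad
-\partial_\theta^2F=\sum_xp(x)\mathrm{Var}_{W_{q,\theta}(\cdot|x)}\big(d(x,Y)\big). \label{eq:derivs}
\end{align}
For uniform $q$ we have $F\le\log|\calY|-\theta D$. The maximum in~\eqref{eq:saddle} can thus be restricted to $\theta\le D^{-1}\log|\calY|$, where $\Lambda$ is bounded. Hence $R$ is Lipschitz on the whole simplex. Let $\Omega$ be the open set of fully supported $p$ with $R(p)>0$.

\begin{lemma}[Stability of nearly optimal reproductions]\label{lem:stable}
On $\Omega$, the multiplier $\lambda_p$ is positive, and $\jmath_p$ is uniquely determined and continuous in $p$. For $p\in\Omega$ and all $q$ and $p'$,
\begin{align}
\sum_xp(x)\rme^{\jmath_p(x)-\Lambda_q(x,\lambda_p)}&\le1, \label{eq:dual}\\
R(p')&\ge\ip{p'}{\jmath_p}-\KL(p'\|p), \label{eq:lower}
\end{align}
and $R(p)=\ip{p}{\jmath_p}$. Given a compact $\calK\subset\Omega$ and $\tau>0$, there are $\delta,c,C>0$ with the following properties. Call $(p,q)$ {\em good} if $p\in\calK$ and $g(p,q)\le R(p)+\delta$. For every good pair:
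\begin{enumerate}[label=(\alph*)]
\item $F(p,q,\cdot)$ has a unique maximizer $\theta\in[c,C]$, at which $-\partial^2_\theta F\ge c$ and $\max_x|\Lambda_q(x,\theta)-\jmath_p(x)|\le\tau$;
\item $g(p',q)\le\ip{p'}{\Lambda_q(\cdot,\theta)}+C\|p'-p\|^2$ whenever $\|p'-p\|\le\delta$;
\item there are $y,z$ with $q(y),q(z)\ge c$ such that $d(\cdot,y)-d(\cdot,z)$ is nonconstant.
\end{enumerate}
Finally, $R$ is differentiable on $\Omega$, and its derivative $v\mapsto\ip{v}{\jmath_p}$ along the simplex is locally Lipschitz in $p$.
\end{lemma}

Inequalities~\eqref{eq:dual} and~\eqref{eq:lower} express the classical duality of the rate-distortion problem~\cite{Csiszar74}.

\begin{proof}
Let $p\in\Omega$ and $g(p,q)=R(p)$. By~\eqref{eq:saddle}, $(q,\lambda_p)$ is a saddle point. The function $F(p,q,\cdot)$ vanishes at zero and has a finite positive maximum, so $\lambda_p>0$ and the function is not affine. The variance in~\eqref{eq:derivs} is either always zero or always positive. It is therefore positive, and $\lambda_p$ is unique.

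The vector $\rme^{-\Lambda_q(\cdot,\lambda_p)}$ is linear in $q$, and $F$ is a strictly convex function of this vector. Hence $\jmath_p$ is unique. The derivative of $F(p,\cdot,\lambda_p)$ from $q_p$ toward any $q$ is nonnegative, which is~\eqref{eq:dual}. Jensen's inequality then gives $\ip{p'}{\jmath_p-\Lambda_q(\cdot,\lambda_p)}\le\KL(p'\|p)$ for every $q$, and~\eqref{eq:lower} follows from~\eqref{eq:saddle}.

The support of an optimal $q$ contains two columns of $d$ with nonconstant difference. Otherwise $W_{q,\lambda_p}(\cdot|x)$ would not depend on $x$. Since this channel has mean distortion $D$ by~\eqref{eq:derivs}, we would have $R(p)=0$.

Near each such optimal pair $(p,q)$, the implicit function theorem makes the maximizer $\theta$ a smooth function of the pair. So $g$ is smooth there, with gradient $\Lambda_q(\cdot,\theta)$ in its first argument. Since $g$ is lower semicontinuous and $R$ is continuous, the set $\calZ$ of optimal pairs with $p\in\calK$ is compact. Passing to convergent subsequences in $\calZ$ shows that $\jmath_p$ is continuous. The sets of good pairs are compact and decrease to $\calZ$ as $\delta\downarrow0$, so they eventually lie in any prescribed neighborhood of $\calZ$. A finite cover of $\calZ$ now gives (a) and (c) by continuity, and (b) by Taylor's theorem.

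Combining (b) for $q=q_p$ with~\eqref{eq:lower}, we get, for $p\in\calK$ and $\|p'-p\|\le\delta$,
\begin{align}
\ip{p'}{\jmath_p}-C\|p'-p\|^2\le R(p')\le g(p',q_p)\le\ip{p'}{\jmath_p}+C\|p'-p\|^2. \label{eq:sandwich}
\end{align}
This proves differentiability. For nearby $p,p'$ and a tangent vector $v$ with $\|v\|=\|p'-p\|$, expand $R(p'+v)-R(p')$ by~\eqref{eq:sandwich}, first about $p$ and then about $p'$. The comparison gives $|\ip{v}{\jmath_p-\jmath_{p'}}|\le C\|v\|^2$, which is the Lipschitz property.
\end{proof}

We say that $p\in\Omega$ has {\em slope} $s_p$ if $\log(p/P)-s_p\jmath_p$ is constant on $\calX$. In that case, every $p'$ satisfies
\begin{align}
\KL(p'\|P)=\KL(p\|P)+\KL(p'\|p)+s_p\big(\ip{p'}{\jmath_p}-R(p)\big). \label{eq:tilt}
\end{align}

\begin{lemma}[Dominant types]\label{lem:dominant}
The three ranges of rates have the following structure.
\begin{enumerate}[label=(\alph*)]
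\item Let $r\in(R(P),R_{\max})$, and suppose that $s=E'_-(r)$ exists and is finite. Every $p\in\calD_r$ lies in $\Omega$, has nonconstant $\jmath_p$, and has a slope $s_p>0$. Moreover, $s=\max_{p\in\calD_r}s_p$.
\item Let $\rcr<r<R(P)$. Some $p\in\Omega$ with nonconstant $\jmath_p$ has $R(p)=r$, $\KL(p\|P)=E(r)$, and slope $s=E'(r)\in(-1,0)$. For every $p'$,
\begin{align}
\KL(p'\|P)\ge\KL(p\|P)+s(R(p')-r)+(1+s)\KL(p'\|p). \label{eq:scgrowth}
\end{align}
\item Let $0<r\le\rcr$. Then $E(r)=\beta-r$, and some $p\in\Omega$ has $R(p)=\rcr$ and $P(x)=p(x)\rme^{\jmath_p(x)-\beta}$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p\in\calD_r$ and $p_t:=p+t(P-p)$. Since the left derivative is finite, small $t>0$ satisfy
\begin{align}
\KL(p_t\|P)\ge E\big(\min\{R(p_t),r\}\big)\ge E(r)-C|R(p_t)-r|.
\end{align}
If $p$ had a zero, the left side would be at most $E(r)-ct\log(1/t)$, which is impossible because $R$ is Lipschitz. So $p\in\Omega$. If $\jmath_p$ were constant, \eqref{eq:sandwich} would give $R(p_t)-r=O(t^2)$, whereas $\KL(p_t\|P)\le(1-t)E(r)$. So $\jmath_p$ is nonconstant. The Lagrange multiplier rule supplies a slope $s_p\ge0$, and $s_p\ne0$ because $p\ne P$.

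Choose a tangent vector $v$ with $\ip{v}{\jmath_p}=1$. Near $p$, the derivatives of $R$ and $\KL(\cdot\|P)$ along $v$ are $1+o(1)$ and $s_p+o(1)$. Moving from $p$ down to level $r'<r$ gives $E(r)-E(r')\ge(s_p+o(1))(r-r')$, so $s\ge s_p$. Conversely, take $r'\uparrow r$ along a sequence for which points of $\calD_{r'}$ converge. Their limit $p$ belongs to $\calD_r$. Moving them up to level $r$ gives $E(r)-E(r')\le(s_p+o(1))(r-r')$, so $s\le s_p$ for this $p$.

(b) The sum $\KL(p\|P)+R(p)$ is the minimum of $\KL(\pi\|P\times\pi_Y)$ over joint distributions with $\pi_X=p$ and $\bbE_\pi[d]\le D$. It is therefore convex in $p$. For $\sigma\in[0,1)$, the function $\KL(\cdot\|P)+\sigma R$ is then strictly convex, and its minimizer depends continuously on $\sigma$. The value of $R$ at the minimizer is $R(P)$ for $\sigma=0$, and its upper limit as $\sigma\uparrow1$ is at most $\rcr$. Hence some $\sigma\in(0,1)$ has a minimizer $p$ with $R(p)=r$.

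As in (a), Lipschitz continuity of $R$ forces full support. Stationarity gives the slope $s=-\sigma$, and $\jmath_p$ is nonconstant since $p\ne P$. Now~\eqref{eq:tilt} and~\eqref{eq:lower} yield~\eqref{eq:scgrowth}. Because $\max\{u,0\}\ge\sigma u$, it follows that $E(r')\ge\KL(p\|P)+s(r'-r)$ for $r'$ near $r$. Moving $p$ to level $r'$ gives the reverse inequality up to $o(r'-r)$. Thus $E(r)=\KL(p\|P)$ and $E'(r)=s$.

(c) Take $p$ attaining $\rcr$. Clearly $E(r)\ge\beta-r$, and $p$ gives equality. Again $p$ has full support, so stationarity shows that $\log(p/P)+\jmath_p$ is constant. Averaging under $p$ identifies the constant as $\beta$.
\end{proof}

\subsection{Sums over Types}\label{sec:types}
By Stirling's formula, uniformly over types bounded away from the boundary of the simplex,
\begin{align}
P^n(\calT_p)\asymp n^{-(k-1)/2}\rme^{-n\KL(p\|P)}. \label{eq:stirling}
\end{align}
For arbitrary types we use $P^n(\calT_p)\le\rme^{-n\KL(p\|P)}$ and $|\calP_n|\le(n+1)^k$.

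\begin{lemma}[Types in a strip]\label{lem:strip}
Let $p$ be a distribution on $\calX$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $f$ has derivative at least $c_0>0$ in a direction $e_a-e_{a'}$ throughout a ball $\calN$. For $\gamma>0$ and $b\in\bbR$,
\begin{align}
\sum_{p'\in\calP_n\cap\calN}n^{-(k-1)/2}\rme^{-\gamma n\|p'-p\|^2-\gamma|nf(p')-b|}\le Cn^{-1/2},
\end{align}
where $C$ depends only on $k$, $c_0$, and $\gamma$.
\item Suppose that $p$ has full support and $\jmath$ is nonconstant. There is $L$ such that, whenever $|b-n\ip{p}{\jmath}|\le\sqrt n$, at least $cn^{(k-2)/2}$ types $p'$ satisfy $\sqrt n\|p'-p\|\le L$ and $b\le n\ip{p'}{\jmath}\le b+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix the counts of the $k-2$ symbols other than $a,a'$. The remaining values of $nf$ are $c_0$-separated, so the sum of $\rme^{-\gamma|nf-b|}$ is bounded. Summing the Gaussian factor over the fixed counts costs $Cn^{(k-2)/2}$.

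For (b), choose $a,a'$ with $\jmath(a)\ne\jmath(a')$, and choose every other count within $\sqrt n$ of $np(x)$. As the count of $a$ varies, $n\ip{p'}{\jmath}$ runs through an arithmetic progression with step $|\jmath(a)-\jmath(a')|$. Starting from the count $\lfloor np(a)\rfloor$, we reach its smallest term that is at least $b$ in $O(\sqrt n)$ steps.
\end{proof}

For the rest of this subsection, let $r$ and $s$ be as in Lemma~\ref{lem:dominant}(a). Call a quantity {\em negligible} if it is $O(\rme^{-n(E(r)+c)})$ for some $c>0$.

Choose a compact neighborhood $\calK\subset\Omega$ of $\calD_r$ and $\tau>0$ such that $\max_x\jmath_p(x)-\min_x\jmath_p(x)\ge5\tau$ on $\calK$. Take $\delta$ from Lemma~\ref{lem:stable}. Then choose compact neighborhoods $\calU,\calU'$ of $\calD_r$, with $\calU$ interior to $\calU'\subset\calK$, such that $|R-r|\le\delta/2$ on $\calU'$. It follows that
\begin{align}
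g(p,q)\ge r+\delta/2\qquad\mbox{if }p\in\calU'\mbox{ and }(p,q)\mbox{ is not good}. \label{eq:bad}
\end{align}
By compactness, each neighborhood of $\calD_r$ has an associated $\eta>0$ such that every $p$ outside it satisfies
\begin{align}
R(p)\le r-\eta\quad\mbox{or}\quad\KL(p\|P)\ge E(r)+\eta. \label{eq:far}
\end{align}
Types of the second kind have negligible total probability. Let $\mu_0$ be the average of the point masses at $q_p$ over $p\in\calP_n$. Then $\ell_{\mu_0}(p)\ge(n+1)^{-k}\rme^{b_n-nR(p)}\ge2$ for types of the first kind. Consequently, for any fixed neighborhood $\calN$ of $\calD_r$,
\begin{align}
\sup_{\mu\ge\mu_0/2}\Pr\big(\hatP\notin\calN,\ \ell_\mu(\hatP)<1\big)\quad\mbox{is negligible}. \label{eq:negl}
\end{align}

\begin{lemma}[Size and stability of the tail]\label{lem:shift}
We have
\begin{align}
\Pi_n(r)\ge cn^{(s-1)/2}\rme^{-nE(r)}. \label{eq:Pilower}
\end{align}
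For fixed $\alpha\in(0,1]$, uniformly over $\mu$ and $1\le A\le n^2$,
\begin{align}
\Pr\big(\hatP\in\calU,\ \ell_\mu(\hatP)<A\big)\le C(A/\alpha)^{C}\Pr\big(\hatP\in\calU',\ \ell_\mu(\hatP)<\alpha\big). \label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
Since $g(p',q)\ge R(p')$, we have $\Pi_n(r)\ge\Pr(nR(\hatP)>b_n)$. Take $p\in\calD_r$ with slope $s$, and take $L$ from Lemma~\ref{lem:strip}(b) for $\jmath_p$. There is $C_1$ such that $n\KL(p'\|p)\le C_1$ whenever $\sqrt n\|p'-p\|\le L$. Apply that lemma with $b=b_n+C_1+1$. The resulting types have $nR(p')>b_n$ by~\eqref{eq:lower}, and $n\KL(p'\|P)\le nE(r)-\frac s2\log n+C$ by~\eqref{eq:tilt}. Summing~\eqref{eq:stirling} over them proves~\eqref{eq:Pilower}.

For~\eqref{eq:shift}, put $m:=\lceil\tau^{-1}\log(2A/\alpha)\rceil=O(\log n)$. Given a type $p\in\calU$, let $a$ maximize and $a'$ minimize $\jmath_p$, and set $p':=p+m(e_a-e_{a'})/n$. Then $p'\in\calU'$ and, by uniform continuity, $\jmath_{p'}(a)-\jmath_{p'}(a')\ge4\tau$. If $(p',q)$ is good, Lemma~\ref{lem:stable}(a) and (b), applied at $p'$, give
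\begin{align}
ng(p,q)\le ng(p',q)-2\tau m+Cm^2/n\le ng(p',q)-\tau m.
\end{align}
Using~\eqref{eq:bad} for the other $q$, we obtain $\ell_\mu(p')\le\rme^{-\tau m}\ell_\mu(p)+\rme^{-n\delta/2}$. Thus $\ell_\mu(p)<A$ implies $\ell_\mu(p')<\alpha$. Each of the $m$ unit steps from $p$ to $p'$ changes the probability of the type class by a bounded factor, so $P^n(\calT_p)\le C^mP^n(\calT_{p'})$. The map $p\mapsto p'$ is at most $k^2$-to-one, and~\eqref{eq:shift} follows.
\end{proof}

\section{Achievability Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:ach}
Below $R(P)$, a single i.i.d.\ ensemble suffices. Above $R(P)$, the function $g(\cdot,q)$ may curve away from $R$ too quickly for any fixed $q$, so we draw the words from a mixture. Lemma~\ref{lem:shift} turns the random coding bound into the tail probability $\Pi_n(r)$, which we then evaluate at regular rates.

\subsection{Product Distributions and Random Coding}
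Fix a compact $\calK\subset\Omega$, a good pair $(p,q)$ with $p\in\calP_n$, its maximizer $\theta$, and $x^n\in\calT_p$. Let the letters $Y_i\sim W_{q,\theta}(\cdot|x_i)$ be independent, and define the {\em slack} $U:=nD-\sum_id(x_i,Y_i)$. For every $\mathcal{S}\subset\calY^n$, the definition of $W_{q,\theta}$ gives
\begin{align}
q^n\big(\calB(x^n)\cap\mathcal{S}\big)=\rme^{-ng(p,q)}\,\bbE\big[\rme^{-\theta U}\mathbbm{1}\{U\ge0,\ Y^n\in\mathcal{S}\}\big]. \label{eq:change}
\end{align}

\begin{lemma}[Covering by one random word]\label{lem:product}
Uniformly over these choices, $q^n(\calB(x^n))\ge cn^{-1/2}\rme^{-ng(p,q)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:derivs} and Lemma~\ref{lem:stable}(a), $U$ is a sum of bounded independent variables with total mean zero and variance between $cn$ and $Cn$. For a large enough constant $L$, the Berry--Esseen theorem gives $\Pr(0\le U\le L)\ge n^{-1/2}$. Apply~\eqref{eq:change} with $\mathcal{S}=\calY^n$.
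\end{proof}

If $M$ words are drawn independently from a distribution $Q$, then $x^n$ stays uncovered with probability
\begin{align}
\big(1-Q(\calB(x^n))\big)^M\le\exp\big(-MQ(\calB(x^n))\big). \label{eq:rc}
\end{align}
Some codebook does at least as well as the average of this bound under $P^n$; see~\cite[Theorem~10]{KV12}.

\begin{proposition}[Mixture codebooks]\label{prop:ach}
Under the hypothesis of Theorem~\ref{thm:general}, $\eps^*(n,r)\le C\Pi_n(r)$.
\end{proposition}

\begin{proof}
Take $\eta$ from~\eqref{eq:far} for $\calU$. The type covering lemma~\cite[Lemma~9.1]{CK} states that, for large $n$, every $\calT_p$ can be covered by $\rme^{n(R(p)+\eta/2)}$ words. So fewer than $\rme^{nr}/2$ words cover all types with $R(p)\le r-\eta$.

Fix $\mu$, and add $\lfloor\rme^{nr}/2\rfloor$ independent words from $\int q^n\mu(\rmd q)$. By Lemma~\ref{lem:product}, \eqref{eq:bad}, and~\eqref{eq:rc}, a sequence of type $p\in\calU$ stays uncovered with probability at most $\exp(-c(\ell_\mu(p)-1))$. Group the types by the integer part of $\ell_\mu(p)$. Those with $\ell_\mu(p)\ge n^2$ contribute a negligible amount, as do the uncovered types outside $\calU$. By~\eqref{eq:shift} with $\alpha=1$, the rest contribute at most
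\begin{align}
\sum_{A=1}^{n^2}\rme^{-c(A-2)}\Pr\big(\hatP\in\calU,\ \ell_\mu(\hatP)<A\big)\le C\Pr\big(\ell_\mu(\hatP)<1\big).
\end{align}
Take the infimum over $\mu$, and absorb the negligible terms using~\eqref{eq:Pilower}.
\end{proof}

\subsection{A Mixture Concentrated Near the Dominant Types}
\begin{proposition}[The tail at a regular rate]\label{prop:eval}
If $r$ is regular and $s=E'_-(r)$, then $\Pi_n(r)\le Cn^{(s-1)/2}\rme^{-nE(r)}$.
\end{proposition}

\begin{proof}
Fix $p\in\calD_r$. Choose $v=e_a-e_{a'}$ with $\ip{v}{\jmath_p}>0$, and let $\calN_p\subset\calU$ be a small ball about $p$. We first extend~\eqref{eq:growth} off the level set. The function
\begin{align}
\Psi:=\KL(\cdot\|P)-E(r)-s_p(R-r)
\end{align}
has a locally Lipschitz derivative that vanishes at $p$. For $p'\in\calN_p$ there is $u$ with $R(p'+uv)=r$ and $|u|\le C|R(p')-r|$. Hence
\begin{align}
\Psi(p')&\ge c\|p'+uv-p\|^2-C|u|\big(\|p'-p\|+|u|\big)\notag\\
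&\ge c\|p'-p\|^2-C\big(R(p')-r\big)^2. \label{eq:offlevel}
\end{align}
Write $w:=\sqrt n\|p'-p\|$ and $t:=nR(p')-b_n$, so that $n(R(p')-r)=t-\frac12\log n$. Shrinking $\calN_p$ makes $|t|/n$ as small as we wish. Then~\eqref{eq:offlevel} implies
\begin{align}
n\KL(p'\|P)\ge nE(r)-\frac{s_p}2\log n+s_pt-\frac{s_p}2|t|+cw^2-1. \label{eq:KLlower}
\end{align}

Let $\mu_1$ be the mixture of the point masses at $q_{p''}$, for $p''\in\calP_n\cap\calK$, with weights proportional to
\begin{align}
\big(1+\sqrt n\,\mathrm{dist}(p'',\calD_r)\big)^{-k}.
\end{align}
These weights sum to at most $Cn^{(k-1)/2}$ because $\calD_r$ is finite. Put $\mu:=(\mu_0+\mu_1)/2$. For $p'\in\calN_p$, at least $cn^{(k-1)/2}$ types $p''$ lie within distance $n^{-1/2}$ of $p'$. Each of them has $ng(p',q_{p''})\le nR(p')+C$ by~\eqref{eq:sandwich}. Therefore
\begin{align}
\ell_\mu(p')\ge c(1+w)^{-k}\rme^{-t}.
\end{align}
If $\ell_\mu(p')<1$, then $\rme^{-t}\le C(1+w)^k$. Treating the two signs of $t$ separately, we deduce that
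\begin{align}
\rme^{-s_pt+s_p|t|/2}\le C(1+w)^{2ks_p}\rme^{-s_p|t|/2}.
\end{align}
The power of $1+w$ is absorbed by the Gaussian factor from~\eqref{eq:KLlower}. By~\eqref{eq:stirling} and Lemma~\ref{lem:strip}(a) with $f=R$,
\begin{align}
\Pr\big(\hatP\in\calN_p,\ \ell_\mu(\hatP)<1\big)
&\le Cn^{s_p/2}\rme^{-nE(r)}\sum_{p'\in\calP_n\cap\calN_p}n^{-(k-1)/2}\rme^{-cw^2-s_p|t|/2}\notag\\
&\le Cn^{(s_p-1)/2}\rme^{-nE(r)}.
\end{align}
Sum over $p\in\calD_r$, use $s_p\le s$, and apply~\eqref{eq:negl} outside the union of the balls.
\end{proof}

\subsection{Completing the Achievability Proofs}
Propositions~\ref{prop:ach} and~\ref{prop:eval} give the upper bounds in Theorems~\ref{thm:general} and~\ref{thm:main}(i). For parts (ii) and (iii), take $p$ from the corresponding part of Lemma~\ref{lem:dominant}, and draw $\lfloor\rme^{nr}\rfloor$ words from $q_p^n$. Consider types with $\sqrt n\|p'-p\|\le L$ for a constant $L$, and write $J:=n\ip{p'}{\jmath_p}$. By~\eqref{eq:sandwich}, the pair $(p',q_p)$ is good for a compact neighborhood of $p$, and $ng(p',q_p)\le J+C$. Lemma~\ref{lem:product} and~\eqref{eq:rc} show that a sequence of type $p'$ is covered with probability at least
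\begin{align}
c\min\{1,\rme^{b_n-J}\}. \label{eq:success}
\end{align}

In case (ii), Lemma~\ref{lem:strip}(b) provides $cn^{(k-2)/2}$ such types with $b_n\le J\le b_n+L$. For them, \eqref{eq:success} is bounded below, and $P^n(\calT_{p'})\ge cn^{-(k-1)/2}n^{s/2}\rme^{-nE(r)}$ by~\eqref{eq:tilt} and~\eqref{eq:stirling}. Summing gives $1-\eps^*(n,r)\ge cn^{(s-1)/2}\rme^{-nE(r)}$.

In case (iii), take $L=1$. At least $cn^{(k-1)/2}$ of the types have $J\ge nR(p)\ge b_n$, since this condition holds on at least half of the ball. Each has $P^n(\calT_{p'})\ge cn^{-(k-1)/2}\rme^{J-n\beta}$. Multiplying by~\eqref{eq:success} and summing gives
\begin{align}
1-\eps^*(n,r)\ge c\rme^{b_n-n\beta}=cn^{-1/2}\rme^{-nE(r)}.
\end{align}

\section{Converse Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:conv}
Let $x^n\in\calT_p$ and $y^n\in\calT_q$. Counting the covering pairs in $\calT_p\times\calT_q$ in two ways shows that the fraction of $\calT_p$ covered by $y^n$ is
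\begin{align}
\phi(p,q):=\frac{|\calB(y^n)\cap\calT_p|}{|\calT_p|}=\frac{q^n(\calB(x^n)\cap\calT_q)}{q^n(\calT_q)}. \label{eq:phi}
\end{align}
We apply~\eqref{eq:change} to the numerator. The type constraint has to cancel the denominator, and the weight $\rme^{-\theta U}$ has to supply a further $n^{-1/2}$. As in~\cite{Tan26}, we obtain both factors from one joint estimate.

\subsection{Joint Control of the Type and the Distortion Slack}
\begin{lemma}[Joint local estimate]\label{lem:joint}
In the setting of~\eqref{eq:change}, suppose that $q$ is also a type of length $n$. Uniformly over good pairs and intervals $I$ of unit length,
\begin{align}
\Pr\big(Y^n\in\calT_q,\ U\in I\big)\le Cn^{-1/2}q^n(\calT_q).
\end{align}
\end{lemma}

\begin{proof}
Since $\theta\le C$, there is a constant $\xi\in(0,1)$ such that $W_{q,\theta}(\cdot|x)\ge\xi q$ for every $x$. Take $y,z$ from Lemma~\ref{lem:stable}(c), and choose source symbols $a,a'$ with
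\begin{align}
\Delta:=d(a,y)+d(a',z)-d(a,z)-d(a',y)\ne0.
\end{align}
Only finitely many values of $\Delta$ can occur. Because $p\in\calK$, we can form $\nu$ disjoint pairs of positions, with $cn\le\nu\le n/4$, such that $x^n$ reads $(a,a')$ on each pair. Call a pair {\em active} if $Y^n$ reads $(y,z)$ or $(z,y)$ on it. The number $N$ of active pairs is binomial, with $\nu$ trials and success probability at least $c$. Hence
\begin{align}
\bbE\big[(1+N)^{-1/2}\big]\le\big(\bbE[(1+N)^{-1}]\big)^{1/2}\le Cn^{-1/2}.
\end{align}

Condition on the set of active pairs and on all letters outside them. This determines the type of $Y^n$. The orientations of the active pairs remain independent, each with odds $\rme^{-\theta\Delta}$. Thus $U$ is a constant minus $\Delta$ times a binomial variable with $N$ trials, whose parameter is bounded away from $0$ and $1$. The conditional probability of $U\in I$ is at most $C(1+N)^{-1/2}$. Let $Z$ be the vector of symbol counts at the unpaired positions. It is independent of the paired letters, so
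\begin{align}
\Pr\big(Y^n\in\calT_q,\ U\in I\big)
&\le C\,\bbE\big[(1+N)^{-1/2}\mathbbm{1}\{Y^n\in\calT_q\}\big]\notag\\
&\le Cn^{-1/2}\max_\zeta\Pr(Z=\zeta). \label{eq:factor}
\end{align}

To bound the last factor, mark each unpaired position independently with probability $\xi$. Draw its letter from $q$ if it is marked, and from $(W_{q,\theta}(\cdot|x_i)-\xi q)/(1-\xi)$ otherwise. There are at least $n/2$ unpaired positions. Except with probability $\rme^{-cn}$, the number $m$ of marks is therefore at least $\xi n/4$.

Given the marks and the unmarked letters, $Z$ is a translate of a multinomial vector with parameters $(m,q)$. Represent that vector by independent Poisson variables of means $mq(y')$, conditioned on their sum being $m$. The conditioning event has probability at least $cm^{-1/2}$, and a Poisson variable of mean $u$ has atoms of size at most $u^{-1/2}$. For $m\ge\xi n/4$, every multinomial atom is thus at most
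\begin{align}
C\sqrt m\prod_{y':\,q(y')>0}\big(mq(y')\big)^{-1/2}\le C\sqrt n\prod_{y':\,q(y')>0}\big(nq(y')\big)^{-1/2}\le Cq^n(\calT_q).
\end{align}
The last step is Stirling's formula, which is uniform because each $nq(y')$ is a positive integer. Finally, $\rme^{-cn}\le(n+1)^{-|\calY|}\le q^n(\calT_q)$. Hence $\max_\zeta\Pr(Z=\zeta)\le Cq^n(\calT_q)$, and~\eqref{eq:factor} finishes the proof.
\end{proof}

\subsection{The Part of a Type Class Covered by One Word}
\begin{proposition}[Ball bound within a type class]\label{prop:ball}
For all types $p,q$,
\begin{align}
\phi(p,q)\le(n+1)^{|\calY|}\rme^{-ng(p,q)}. \label{eq:crude}
\end{align}
Given a compact $\calK\subset\Omega$, there is $C$ such that
\begin{align}
\phi(p,q)&\le Cn^{-1/2}\rme^{-ng(p,q)}&&\mbox{if $(p,q)$ is good}, \label{eq:sharp}\\
\phi(p,q)&\le Cn^{-1/2}\rme^{-nR(p)}&&\mbox{if $p\in\calK$}. \label{eq:uniform}
\end{align}
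\end{proposition}

\begin{proof}
The Chernoff bound gives $q^n(\calB(x^n))\le\rme^{-ng(p,q)}$, which proves~\eqref{eq:crude}. For a good pair, use~\eqref{eq:change} with $\mathcal{S}=\calT_q$ and split $\{U\ge0\}$ into unit intervals. Lemma~\ref{lem:joint} and~\eqref{eq:phi} give
\begin{align}
\phi(p,q)\le Cn^{-1/2}\rme^{-ng(p,q)}\sum_{i\ge0}\rme^{-\theta i}.
\end{align}
Since $\theta\ge c$, this is~\eqref{eq:sharp}. Inequality~\eqref{eq:uniform} follows from~\eqref{eq:sharp} for good pairs and from~\eqref{eq:crude} for the others.
\end{proof}

\subsection{Completing the Converse Proofs}
Fix a nonempty codebook with at most $\rme^{nr}$ words, and let $\eps$ be its excess-distortion probability.

\begin{proof}[Rates above $R(P)$]
Use the sets of Section~\ref{sec:types}, and let $\mu$ be the empirical distribution of the types of the codewords. By~\eqref{eq:sharp}, \eqref{eq:crude}, and~\eqref{eq:bad}, the covered fraction of $\calT_p$ for $p\in\calU'$ is at most
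\begin{align}
C\ell_\mu(p)+(n+1)^{|\calY|}\rme^{-n\delta/2}.
\end{align}
For a small constant $\alpha\in(0,1]$, this is at most $\frac12$ whenever $\ell_\mu(p)<\alpha$. Inequality~\eqref{eq:shift} with $A=2$ therefore gives
\begin{align}
\Pr\big(\hatP\in\calU,\ \ell_\mu(\hatP)<2\big)\le C\Pr\big(\hatP\in\calU',\ \ell_\mu(\hatP)<\alpha\big)\le2C\eps.
\end{align}
Now test the infimum defining $\Pi_n(r)$ with $(\mu+\mu_0)/2$. By~\eqref{eq:negl}, $\Pi_n(r)$ is at most $2C\eps$ plus a negligible term. In view of~\eqref{eq:Pilower},
\begin{align}
\eps\ge c\,\Pi_n(r)\ge cn^{(s-1)/2}\rme^{-nE(r)}.
\end{align}
This completes Theorems~\ref{thm:general} and~\ref{thm:main}(i).
\end{proof}

\begin{proof}[Rates between $\rcr$ and $R(P)$]
Take $p$ and $s$ from Lemma~\ref{lem:dominant}(b). Let $\calN\subset\Omega$ be a closed ball about $p$ on which Lemma~\ref{lem:strip}(a) applies to $R$. For a type $p'\in\calN$, put $t:=nR(p')-b_n$. By~\eqref{eq:uniform}, the covered fraction of $\calT_{p'}$ is at most $C\min\{1,\rme^{-t}\}$. Since $-1<s<0$,
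\begin{align}
\rme^{-st}\min\{1,\rme^{-t}\}\le\rme^{-\gamma|t|},\qquad\gamma:=\min\{-s,1+s\}>0.
\end{align}
By~\eqref{eq:scgrowth}, \eqref{eq:stirling}, and Pinsker's inequality, these types contribute to $1-\eps$ at most
\begin{align}
Cn^{s/2}\rme^{-nE(r)}\sum_{p'\in\calP_n\cap\calN}n^{-(k-1)/2}\rme^{-cn\|p'-p\|^2-\gamma|t|}\le Cn^{(s-1)/2}\rme^{-nE(r)}.
\end{align}
For $p'\notin\calN$, \eqref{eq:crude} bounds the covered fraction by $(n+1)^{|\calY|}\min\{1,\rme^{n(r-R(p'))}\}$, which is at most $(n+1)^{|\calY|}\rme^{ns(R(p')-r)}$. By~\eqref{eq:scgrowth}, the total contribution of these types is $O(\rme^{-n(E(r)+c)})$. This proves Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Rates up to $\rcr$]
Here we bound a whole ball, using the reverse distributions of~\cite{Tan26}. Take $p$ from Lemma~\ref{lem:dominant}(c). By~\eqref{eq:dual} with a point mass for $q$,
\begin{align}
m_y:=\sum_xP(x)\rme^{\lambda_p(D-d(x,y))}\le\rme^{-\beta}\qquad\mbox{for all }y.
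\end{align}
Given $y^n$, let the $\tilde X_i$ be independent with distributions $P(x)\rme^{\lambda_p(D-d(x,y_i))}/m_{y_i}$, and put $\tilde U:=nD-\sum_id(\tilde X_i,y_i)$. Then
\begin{align}
P^n(\calB(y^n))\le\rme^{-n\beta}\,\bbE\big[\rme^{-\lambda_p\tilde U}\mathbbm{1}\{\tilde U\ge0\}\big].
\end{align}
A constant column of $d$ has value greater than $D$, because $R(P)>0$. If $\calB(y^n)$ is nonempty, then at least $cn$ letters of $y^n$ have nonconstant columns, so $\mathrm{Var}(\tilde U)\ge cn$. By the Berry--Esseen theorem, $\tilde U$ lies in any unit interval with probability at most $Cn^{-1/2}$. Hence $P^n(\calB(y^n))\le Cn^{-1/2}\rme^{-n\beta}$. A union bound over the codebook proves Theorem~\ref{thm:main}(iii).
\end{proof}

The factor $n^{-1/2}$ in~\eqref{eq:uniform} also decides the exponent at its discontinuities, under our convention that the codebook has at most $\rme^{nr}$ words.

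\begin{corollary}[The exponent at every rate]\label{cor:jump}
For all $r\in(R(P),R_{\max}]$, we have $-\frac1n\log\eps^*(n,r)\to E(r)$.
\end{corollary}

\begin{proof}
By type covering, the lower limit is at least $E(r-\eta)$ for small $\eta>0$, and $E(r-\eta)\to E(r)$ by compactness. For the other direction, take $p\in\calD_r$ and types $p'$ with the same support and $\|p'-p\|=O(1/n)$. Since $R$ is Lipschitz, $nR(p')\ge nr-C$. Proposition~\ref{prop:ball} does not involve $P$, so we may apply it with the source alphabet restricted to the support of $p$. It shows that any admissible codebook covers a fraction $O(n^{-1/2})$ of $\calT_{p'}$. Finally, $P^n(\calT_{p'})=\rme^{-nE(r)+o(n)}$.
\end{proof}

\section{Regular Rates and Moderate Deviations}\label{sec:rest}
\subsection{Proof of Proposition~\ref{prop:generic}}
Call a set or function {\em definable} if it is given by a first-order formula over the real field with the exponential function. By Wilkie's theorem~\cite{Wilkie96}, a definable subset of $\bbR$ is a finite union of points and intervals. It follows that definable sets are Borel, and that a definable real function on an interval is differentiable outside a finite set~\cite{vdD98}. The functions $R$ and $E$ are definable, as is the set of pairs $(P,r)$ for which $\calD_r$ is a single point and~\eqref{eq:growth} holds.

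For (a), the first assertion is now immediate. If $k=2$, Lemma~\ref{lem:dominant}(a) shows that each point of $\calD_r$ is isolated in the compact set $\{R=r\}$. Hence $\calD_r$ is finite and~\eqref{eq:growth} holds.

For (b), fix $r\in(0,R_{\max})$. With $H$ denoting entropy, define
\begin{align}
\Gamma(u):=\max_{p:\,R(p)\ge r}\{H(p)+\ip{u}{p}\},\qquad u\in\bbR^{\calX}.
\end{align}
This function is convex and Lipschitz. By Alexandrov's theorem~\cite[Sec.~6.4]{EG92}, it has a second-order expansion at almost every $u$. At such a point, with $p^*:=\nabla\Gamma(u)$, there is $C$ such that $\Gamma(u+v)\le\Gamma(u)+\ip{v}{p^*}+C\|v\|^2$ for all $v$. For feasible $p$, we also have $\Gamma(u+v)\ge H(p)+\ip{u+v}{p}$. The choice $v=(p-p^*)/(2C)$ gives
\begin{align}
H(p)+\ip{u}{p}\le\Gamma(u)-\frac{\|p-p^*\|^2}{4C}.
\end{align}
For $u=\log P$, the left side is $-\KL(p\|P)$, so $\calD_r=\{p^*\}$ and~\eqref{eq:growth} holds. The exceptional set of $u$ is invariant under adding constant vectors, and so corresponds to a null set of $P$. By Fubini's theorem, for almost every $P$ these two properties fail only on a null set of rates. That set is definable, hence finite. Together with (a), this proves (b).

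For (c), choose a closed ball $\calN\subset\Omega$ about $P$ on which $\jmath_p$ is nonconstant. As $r\downarrow R(P)$, we have $E(r)\to0$, so $\calD_r$ shrinks to $P$. Each $p\in\calD_r$ then has a slope $s_p$ by the multiplier rule, and $s_p\to0$ because $\log(p/P)\to0$. Since the derivative of $R$ is Lipschitz on $\calN$, the function $\KL(\cdot\|P)-s_pR$ is strongly convex there for small $s_p$. It is stationary at $p$, so
\begin{align}
\KL(p'\|P)\ge E(r)+s_p(R(p')-r)+c\|p'-p\|^2,\qquad p'\in\calN.
\end{align}
Thus $\calD_r=\{p\}$, and~\eqref{eq:growth} holds, using compactness outside $\calN$. The same inequality gives $E(r')\ge E(r)+s_p(r'-r)$ for nearby $r'$. Moving $p$ to level $r'$ gives the reverse bound up to $o(r'-r)$, so $E'(r)=s_p$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:md}}
Since $\jmath_P$ is nonconstant, $P$ does not minimize $\KL(\cdot\|P)+R$. Hence $\rcr\le\beta<R(P)$. Write $r=r_n$ and $s=s_n$. By Lemma~\ref{lem:dominant}(b) and the preceding proof, there is $p=p_n$ with $R(p)=r$, $\KL(p\|P)=E(r)$, and slope $s=E'(r)$. As $E(r)\to0$, we have $p\to P$ and $s\to0$. The relation $p\propto P\rme^{s\jmath_p}$ gives $p-P=sP(\jmath_P-R(P))+o(s)$. Therefore $r-R(P)=sV+o(s)$, $E(r)\sim s^2V/2$, and $|s|\sqrt n\to\infty$.

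For a type $p'$, write $J:=n\ip{p'}{\jmath_p}$ and $w:=\sqrt n\|p'-p\|$. Let $\calN$ be a sufficiently small fixed ball about $P$. For $p'\in\calN$, \eqref{eq:sandwich} shows that $(p',q_p)$ is good and that
\begin{align}
J-Cw^2\le nR(p')\le ng(p',q_p)\le J+Cw^2.
\end{align}
By Lemma~\ref{lem:product} and~\eqref{eq:rc}, a random codebook from $q_p^n$ misses a sequence of type $p'$ with probability at most $C\rme^{J-b_n+Cw^2}$. By~\eqref{eq:uniform}, every codebook covers a fraction at most $C\rme^{b_n-J+Cw^2}$ of $\calT_{p'}$. Use the first bound when $J\le b_n$ and the second when $J>b_n$. With $J_n:=\sum_i\jmath_p(X_i)$, we obtain
\begin{align}
\big|\eps^*(n,r)-P^n(J_n>b_n)\big|\le\sum_{p'\in\calP_n\cap\calN}P^n(\calT_{p'})\min\big\{1,C\rme^{-|J-b_n|+Cw^2}\big\}+\rme^{-cn}. \label{eq:mdcompare}
\end{align}
By~\eqref{eq:tilt}, \eqref{eq:stirling}, and Pinsker's inequality,
\begin{align}
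P^n(\calT_{p'})\le Cn^{-(k-1)/2}n^{s/2}\rme^{-nE(r)}\rme^{-s(J-b_n)-w^2/2}.
\end{align}
Apply $\min\{1,u\}\le u^\gamma$ in~\eqref{eq:mdcompare}, with $\gamma\in(0,1)$ fixed so that $\gamma C\le\frac14$. Eventually $|s|\le\gamma/2$. Lemma~\ref{lem:strip}(a) with $f=\ip{\cdot}{\jmath_p}$ then bounds the right side of~\eqref{eq:mdcompare} by $Cn^{(s-1)/2}\rme^{-nE(r)}$. The constant is uniform because $\jmath_p\to\jmath_P$.

Let $\mathcal{E}$ be the event $\{J_n>b_n\}$ if $s>0$, and its complement if $s<0$. Changing measure from $P^n$ to $p^n$ gives
\begin{align}
P^n(\mathcal{E})=n^{s/2}\rme^{-nE(r)}\,\bbE_{p^n}\big[\rme^{-|s||J_n-b_n|}\mathbbm{1}_{\mathcal{E}}\big].
\end{align}
Under $p^n$, the sum $J_n$ has mean $b_n+\frac12\log n$ and variance $nV_n$, where $V_n\to V$. The integrand has total variation two as a function of $J_n$. By the Berry--Esseen theorem, its expectation differs by $O(n^{-1/2})$ from
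\begin{align}
\int_0^\infty\frac{\rme^{-|s|u}}{\sqrt{2\pi nV_n}}\exp\bigg(-\frac{(u-\frac12\,\mathrm{sgn}(s)\log n)^2}{2nV_n}\bigg)\rmd u=\frac{1+o(1)}{|s|\sqrt{2\pi nV}}.
\end{align}
The equality follows from $|s|\sqrt n\to\infty$ and dominated convergence. Since $s\to0$, both the Berry--Esseen error and the error in~\eqref{eq:mdcompare} are of smaller order than the main term. The main term tends to zero, so it describes the smaller of $\eps^*$ and $1-\eps^*$. \hfill$\square$

\section{Conclusion and Future Work}
We determined the order of the optimal probability in fixed-rate lossy compression on both sides of the rate-distortion function, and its leading constant under moderate deviations. The main step was a joint estimate of the distortion slack and the reconstruction type. It shows that a word of nearly optimal type covers a source type class no better, up to a constant, than an i.i.d.\ word with the same letter frequencies.

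Two questions remain above the rate-distortion function. We do not know whether the exceptional sources in Proposition~\ref{prop:generic}(b) exist; if they do not, the closed form in Theorem~\ref{thm:main}(i) holds for every source at all but finitely many rates. The subexponential factor is also unknown at the finitely many rates where Marton's exponent has no finite left derivative.

\end{document}
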